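# A short proof of Rojas's theorem on the basepoint-freeness threshold of an abelian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(S,l)$ be a polarized abelian surface on which $l^2$ divides $D\cdot l$ for every divisor $D$. We compute the cohomological rank function $h^0$ of the ideal sheaf of a point, and hence the basepoint-freeness threshold. The proof uses ordinary slope stability in place of Bridgeland stability. It gives all of Rojas's theorem, in the sharp form that Ito proved in characteristic zero, over every algebraically closed field.

## 1. Introduction

Let $S$ be an abelian surface over an algebraically closed field of any characteristic. Let $L$ be an ample line bundle of class $l$, with $l^2=2d$. Write $[b]$ for multiplication by $b$ on $S$. The cohomological rank functions of a coherent sheaf $G$ are
$$
h^i_G(a/b)=b^{-4}\,h^i\big(S,[b]^*G\otimes L^{ab}\otimes\alpha\big),\qquad b>0,\quad \alpha\in\operatorname{Pic}^0(S)\text{ general}.
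$$
The value does not depend on how the fraction is written ([JP, §2]; see [Ca, §2] for positive characteristic). It is unchanged if $G$ is translated or twisted by an element of $\operatorname{Pic}^0(S)$.

Let $I=I_q$ be the ideal sheaf of a point $q$. The *basepoint-freeness threshold* is
$$
\epsilon_1(l)=\inf\{x\in\mathbb Q : h^1_I(x)=0\}.
$$

**Theorem.** *Assume that $2d$ divides $D\cdot l$ for every divisor $D$ on $S$.*

1. *If $d$ is a square, then $h^0_I(x)=0$ for $x\le 1/\sqrt d$, and $h^0_I(x)=dx^2-1$ for $x\ge 1/\sqrt d$. Moreover $\epsilon_1(l)=1/\sqrt d$.*

2. *If $d$ is not a square, let $(x_0,y_0)$ be the minimal positive solution of $X^2-4dY^2=1$. Then*
$$
h^0_I(x)=\begin{cases}
0, & x\le \frac{2y_0}{x_0+1},\\[2pt]
\frac{d(x_0+1)}2x^2-2dy_0x+\frac{x_0-1}2, & \frac{2y_0}{x_0+1}\le x\le\frac{2y_0}{x_0-1},\\[2pt]
dx^2-1, & x\ge \frac{2y_0}{x_0-1}.
\end{cases}
$$
*Moreover $\epsilon_1(l)=\frac{2y_0}{x_0-1}$.*

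### Previous results

Rojas [Ro, Theorem A] proved (1). For non-square $d$, he proved that $h^0_I$ is given either by the formula in (1), or by the formula in (2) for some positive solution of Pell's equation. This part of his proof uses wall-crossing and the description of cohomological rank functions by limits of Bridgeland stability conditions [LR]. When the characteristic divides neither $x_0^2$ nor $x_0^2-1$, he reduced the possibilities to the two smallest solutions, by a computation with theta groups. The Theorem contains all three of these assertions.

Ito [It, §3] proved (2) in characteristic zero, by combining Rojas's theorem with a lower bound of Alvarado and Pareschi [AP, Theorem D]. Lahoz [La, Proposition 7.7] gave another proof of the required lower bound. Li, Song and Wang extended the wall-crossing analysis to all polarized complex abelian surfaces (see the account in [La]). In these works the matching upper bound comes from Bridgeland stability.

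Using wall-crossing, Ito also obtained a resolution $0\to F\to E\to I\to0$ by semihomogeneous bundles [It, §4.2]. For complex surfaces of Picard rank one, such resolutions go back to Yanagida and Yoshioka [YY], who used Fourier–Mukai transforms and moduli of complexes.

In [It, §4.3], Ito takes a direct approach: choose a nonzero map $F\to E$ and prove that it is injective. He carries this out for $d\in\{2,3,5,6\}$, under a weaker hypothesis on $S$, and notes that his argument fails for $d=7$.

### What is new

We make the direct approach work for every non-square $d$ (Proposition 3). If the map were not injective, a stable factor of its cokernel modulo torsion would give a smaller solution of Pell's equation. This one argument determines the whole function, so separate upper and lower bounds are unnecessary. It replaces the wall-crossing, the comparison theorem of [LR], Rojas's theta-group computation, and the lower bound of [AP]. The square case follows from a short argument with an evaluation map.

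To my knowledge, the exact formula (2) is also new in positive characteristic.

The proof uses no result of [Ro], [LR], [It], [AP], [La] or [YY]. Its inputs are Riemann–Roch, Serre duality, the Hodge index theorem, slope filtrations, and classical facts about line bundles on abelian varieties.

## 2. Two standard lemmas

From now on the hypothesis of the Theorem is in force. To a coherent sheaf $G$ we attach three additive invariants:
$$
r=\operatorname{rk}G,\qquad c=\frac{c_1(G)\cdot l}{2d},\qquad \chi=\chi(G)=\operatorname{ch}_2(G).
$$
We call $c$ the *degree*. The hypothesis says that **the degree is always an integer**.

Stability refers to the slope $\mu=c/r$. Every nonzero torsion-free sheaf has a filtration whose successive quotients are torsion-free and stable, with non-increasing slopes. It is obtained by refining the Harder–Narasimhan filtration [HL, §1.6]. We fix such a filtration and call its quotients the *factors* of the sheaf.

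The first lemma is Bogomolov's inequality, which on an abelian surface has a well-known short proof in every characteristic.

**Lemma 1.** *A stable torsion-free sheaf $Q$ satisfies $\Delta:=dc^2-r\chi\ge0$.*

*Proof.* Choose $\alpha\in\operatorname{Pic}^0(S)$ with $\alpha^r$ nontrivial. By stability, a nonzero map between $Q$ and $Q\otimes\alpha$, in either direction, would have generic rank $r$. Its determinant would be a nonzero section of $\alpha^{\pm r}$, which is impossible. Serre duality and Riemann–Roch now give
$$
0\ge\chi(Q,Q\otimes\alpha)=2r\chi-c_1(Q)^2 .
$$
Finally, $c_1(Q)^2\le 2dc^2$ by the Hodge index theorem. ∎

The second lemma supplies the bundles we need. They are semihomogeneous bundles in the sense of Mukai [Mk1], and their use for computing cohomological rank functions follows [AP]. We construct them directly, so that inseparable polarizations are covered. Put $t_+=\max(t,0)$.

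**Lemma 2.** *Let $r,k>0$ and $c$ be integers with $rk=dc^2$. There is a semistable vector bundle $V$ with $\operatorname{ch}(V)=(r,cl,k)$ and the following properties.*

* (i) *If $r\mid b$, then $[b]^*V$ is an iterated extension of $r$ line bundles of class $(b^2c/r)\,l$.*
* (ii) *For all $x\in\mathbb Q$, we have $h^1_V(x)=0$ and $h^0_V(x)=dr\,(x+c/r)_+^2$.*
* (iii) *If $c>0$, then $h^0(S,V)=k$.*

*Proof.* The ample class $\xi=|c|\,l$ has $\chi(\xi)=rk$. We first find an isogeny $\pi\colon X\to S$ of degree $r$ such that $\pi^*\xi$ is divisible by $r$ in $\operatorname{NS}(X)$.

Write $\varphi_\eta\colon Y\to\widehat Y$ for the isogeny defined by an ample class $\eta$ on an abelian surface $Y$. We use two classical facts, valid in every characteristic.

* There is an ample *dual class* $\eta^\dagger$ on $\widehat Y$ with $\varphi_{\eta^\dagger}=\chi(\eta)\varphi_\eta^{-1}$ and $\chi(\eta^\dagger)=\chi(\eta)$. Indeed, if $M$ represents $\eta$, its Fourier transform satisfies $\varphi_\eta^*\widehat M\cong (M^{-1})^{\oplus\chi(\eta)}$ [Mk2, Proposition 3.11]. Take $\eta^\dagger=-c_1(\widehat M)$.
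* If $r\mid\chi(\eta)$, then $\eta$ is the pullback of an ample class under an isogeny of degree $r$. Indeed, $\eta$ is the pullback of a principal polarization under an isogeny [Mu, §23, Theorem 4 and its corollaries]. The kernel has order $\chi(\eta)$, and we divide $Y$ by a subgroup scheme of the kernel of order $r$.

Thus $\xi^\dagger=f^*\eta$, where $f\colon\widehat S\to Y$ has degree $r$ and $\chi(\eta)=k$. Take $X=\widehat Y$ and $\pi=\widehat f$. Then $rk\,\varphi_\xi^{-1}=\pi\varphi_\eta f$, so
$$
\varphi_{\pi^*\xi}=f\varphi_\xi\pi=rk\,\varphi_\eta^{-1}=r\varphi_{\eta^\dagger}.
$$
Hence $\pi^*\xi=r\eta^\dagger$, as required.

Now choose a line bundle $N$ on $X$ of class $\pi^*(cl)/r$, and put $V=\pi_*N$. This bundle has rank $r$ and $\chi(V)=\chi(N)=k$. If $c>0$, then $N$ is ample, which gives (iii).

Since $X\times_SX\cong X\times\ker\pi$, a composition series of $\mathcal O_{\ker\pi}$ exhibits $\pi^*V$ as an iterated extension of $r$ translates of $N$. Hence $c_1(V)=cl$. This also gives (i), because $[b]$ factors through $\pi$ when $r\mid b$.

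By (i), $[r]^*V$ is semistable, and therefore so is $V$.

Finally, write $x=a/b$ with $r\mid b$. Then $[b]^*V\otimes L^{ab}\otimes\alpha$ is an iterated extension of $r$ line bundles of class $b^2(x+c/r)l$. For general $\alpha$, each of them has $h^1=0$ and $h^0=db^4(x+c/r)_+^2$. This proves (ii). ∎

## 3. The resolution of the ideal sheaf

Suppose that $d$ is not a square. Substituting $X=2n+1$ and $Y=y$ turns Pell's equation into
$$
n(n+1)=dy^2. \tag{P}
$$
Let $(n,y)$ be the solution in positive integers with $n$ minimal, so that $n=(x_0-1)/2$ and $y=y_0$. Lemma 2 gives semistable bundles $E$ and $F$ with
$$
\operatorname{ch}(E)=(n+1,\,-yl,\,n),\qquad \operatorname{ch}(F)=(n,\,-yl,\,n+1).
$$

**Proposition 3.** *For some $p\in S$ and $\beta\in\operatorname{Pic}^0(S)$, there is an exact sequence*
$$
0\to F\to E\to I_p\otimes\beta\to0 .
$$

*Proof.* Since $\mu(F)<\mu(E)$, we have $\operatorname{Ext}^2(F,E)=\operatorname{Hom}(E,F)^*=0$. By Riemann–Roch,
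$$
\chi(F,E)=n^2+(n+1)^2-2dy^2=1.
$$
So there is a nonzero map $F\to E$. Let $G\subset E$ be the saturation of its image, and put $C=E/G$. Then $C$ is torsion-free and $1\le\operatorname{rk}C\le n$.

Consider the additive functions
$$
A=r+\frac{n+1}{y}\,c,\qquad B=r+\frac ny\,c,\qquad \psi=\chi+r+\frac{2n+1}{y}\,c .
$$
On a sheaf of positive rank, $A$ has the sign of $\mu-\mu(E)$, and $B$ has the sign of $\mu-\mu(F)$. Also $B(E)=1$ and $\psi(E)=0$. Equation (P) gives the identity
$$
r\psi=AB-\Delta. \tag{$*$}
$$

*Step 1: some factor $Q$ of $C$ satisfies $\psi\ge0$, $A\ge0$ and $0<B\le1$.*

The first factor of $G$ is a subsheaf of $E$, and the last receives a nonzero map from $F$. So every factor of $G$ has slope in $[\mu(F),\mu(E)]$, that is, it satisfies $A\le0\le B$. By $(*)$ and Lemma 1, it also satisfies $\psi\le0$. Summing over the factors gives $\psi(G)\le 0\le B(G)$. Therefore
$$
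\psi(C)\ge0,\qquad B(C)\le1 .
$$
Since $C$ is a quotient of $E$, each of its factors has slope at least $\mu(E)$, and so satisfies $A\ge0$ and $B>0$. As $B(C)\le 1$, each also satisfies $B\le 1$. As $\psi(C)\ge0$, at least one satisfies $\psi\ge0$.

*Step 2: $Q$ has degree zero.*

In this step all invariants are those of $Q$. From $B\le1\le r$ we get $c\le0$. Suppose that $c<0$. Then $0\le A<B\le1$, so Lemma 1 and $(*)$ give
$$
0\le\Delta\le AB<1 .
$$
Since $\Delta$ is an integer, it is zero. Thus
$$
r\chi=dc^2=(r-A)(r-B).
$$
Both terms in the last product are positive, and $r-1\le r-B<r-A\le r$. Hence $(r-1)^2<r\chi<r^2$, which forces $\chi=r-1$. We obtain
$$
(r-1)\,r=dc^2>0 .
$$
So $(r-1,-c)$ is a positive solution of (P). But $r\le\operatorname{rk}C\le n$, which contradicts the minimality of $n$.

*Step 3: conclusion.*

Since $Q$ has degree zero, $B(Q)=\operatorname{rk}Q$, and so both equal $1$. Every factor of $C$ has $B>0$, and $B(C)\le1$. Hence $C=Q$.

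It follows that $G$ has rank $n$ and degree $-y$, as $F$ does. Moreover $G$ is locally free, being a saturated subsheaf of a vector bundle on a smooth surface. The map $F\to G$ is generically surjective, so its determinant is a nonzero map between line bundles of the same degree. Such a map vanishes nowhere, and so $F\to G$ is an isomorphism.

Thus $C=E/F$ is torsion-free with $\operatorname{ch}(C)=(1,0,-1)$. Its double dual is some $\beta\in\operatorname{Pic}^0(S)$, in which $C$ has colength one. ∎

*Remark.* The equation $\psi=0$ is the numerical condition defining the largest of Rojas's possible walls, and the integrality of $\Delta$ is also central in [LR] and [Ro]. This motivates the choice of $\psi$, but the proof needs only the identity $(*)$.

## 4. Proof of the Theorem

For $x=a/b$, the sheaf $[b]^*I$ is the ideal of the finite scheme $Z=[b]^{-1}(q)$, which has length $b^4$. For general $\alpha$ we have $H^1(L^{ab}\otimes\alpha)=0$. So $b^4h^0_I(x)$ and $b^4h^1_I(x)$ are the dimensions of the kernel and cokernel of the restriction map
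$$
\rho_a\colon H^0(L^{ab}\otimes\alpha)\longrightarrow H^0\big((L^{ab}\otimes\alpha)|_Z\big).
$$
In particular, $h^0_I(x)=0$ and $h^1_I(x)=1$ for $x\le0$, while
$$
h^0_I(x)-h^1_I(x)=dx^2-1\qquad\text{for }x>0. \tag{$**$}
$$

### The non-square case

Pull back the sequence of Proposition 3 by the flat map $[b]$, twist by $L^{ab}\otimes\alpha$, and take cohomology. Since $h^1_F=0$, Lemma 2(ii) gives
$$
h^0_I(x)=h^0_E(x)-h^0_F(x)=d(n+1)\Big(x-\frac y{n+1}\Big)_+^2-dn\Big(x-\frac yn\Big)_+^2 .
$$
The points $y/(n+1)$ and $y/n$ cut the line into three intervals. By (P), the right side equals, from left to right,
$$
0,\qquad d(n+1)x^2-2dyx+n,\qquad dx^2-1 .
$$
This is the formula in (2). By $(**)$, the corresponding values of $h^1_I(x)$ for $x>0$ are
$$
1-dx^2,\qquad dn\,(x-y/n)^2,\qquad 0 .
$$
The first is positive on its interval, because there $dx^2\le n/(n+1)$. Hence $\epsilon_1(l)=y/n=2y_0/(x_0-1)$.

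### The square case

Let $d=m^2$ with $m>0$. Lemma 2 gives a semistable bundle $V$ of rank $m$ and degree $1$, with $h^0(S,V)=m$. Let $G$ be the image of the evaluation map $H^0(V)\otimes\mathcal O_S\to V$, and let $s\geq 1$ be its rank.

We claim that $s=m$. Otherwise $\deg G\le s/m<1$ by semistability, so $\deg G\le0$. Choose $s$ generically independent sections of $G$. The determinant of the composite $\mathcal O_S^{\,s}\to G\subset G^{\vee\vee}$ is a nonzero section of a line bundle of degree at most $0$, so it vanishes nowhere. Hence $G\cong\mathcal O_S^{\,s}$. This contradicts $h^0(S,G)=m>s$, and proves the claim.

The evaluation map is therefore an isomorphism at some point, which we may take to be $q$. Then $H^0(V\otimes I)=0$, so $h^0_{V\otimes I}(0)=0$ by semicontinuity. Writing $0=0/m$, we get
$$
H^0([m]^*V\otimes[m]^*I\otimes\alpha)=0\qquad\text{for general }\alpha .
$$
By Lemma 2(i), $[m]^*V$ has a line subbundle of class $ml$. Hence $h^0_I(1/m)=0$, and then $h^1_I(1/m)=0$ by $(**)$.

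Now write any $x>0$ as $a/b$ with $m\mid b$. We have just shown that $\rho_{b/m}$ is bijective for general $\alpha$. For $a'<a''$, a general translate of an effective divisor of class $(a''-a')b\,l$ misses $Z$. Multiplying by its equation shows that, for general twists:

* if $\rho_{a''}$ is injective, then so is $\rho_{a'}$;
* if $\rho_{a'}$ is surjective, then so is $\rho_{a''}$.

Thus $h^0_I(x)=0$ for $x\le1/m$, and $h^1_I(x)=0$ for $x\ge1/m$. Together with $(**)$, this gives the formula in (1) and $\epsilon_1(l)=1/m$. ∎
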